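\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\m}{\mathbf m}
\newcommand{\q}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{The Simplicial Bridge to All Orders: Exact phase dynamics and sharp multi-body couplings of pinned magnetic defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Overlapping magnetic defects have been proposed as a physical origin of higher-order Kuramoto networks, on the basis of an adiabatic ansatz. We prove an exact version of this correspondence. For finitely many well-separated pinned defects, the continuum Landau-Lifshitz-Gilbert equation with quartic exchange has an attracting invariant torus on which the helicities obey a closed simplicial Kuramoto equation. Every irreducible coupling, at every order and in every harmonic, decays at least exponentially in the length of a shortest charge-conserving network. For four skyrmions in convex position we obtain the first harmonics of the tetradic force with their exact leading prefactors. On the triangular-lattice rhombus of side $a$, in units of the tail length, this force has size $a^{-1}e^{-(1+\sqrt3)a}$. It is exponentially larger than the earlier prediction $a^{-3/2}e^{-3a}$ and depends differently on the phases. We also find sharp asymptotics for irreducible $2n$-body couplings for every $n\ge2$, and we construct skyrmions that satisfy all our hypotheses.
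\end{abstract}

\maketitle

\section{Introduction}

In a magnet whose energy is invariant under spin rotations about one axis, each localized defect carries a free angle, its helicity. Distant defects feel one another through their exponential tails, and their helicities then evolve slowly.

The two-body part of this interaction is well understood \cite{psz,leonov,linhayami}. For semilinear dissipative equations, Ei \cite{ei} and Zelik and Mielke \cite{zm} constructed invariant manifolds of separated pulses and identified the leading, pairwise, part of the reduced flow. Corrections have been computed numerically for Ginzburg-Landau pulses \cite{rossides,turner}. Many-body skyrmion energies have been extracted from micromagnetic simulations \cite{vizarim}.

In network science, nonpairwise phase couplings are known to produce abrupt transitions and multistability \cite{skardal}. They can be derived order by order for weakly coupled finite-dimensional oscillators \cite{leon,bick,muolo}. Yadav \cite{yadav} proposed a ``Simplicial Bridge'' that obtains them from the Landau-Lifshitz-Gilbert (LLG) equation. Using superposed profiles and a point-core approximation, that work predicts forces $\sin(\sum_j\phi_j-n\phi_i)$. For four skyrmions on a rhombus it predicts a coupling proportional to $a^{-3/2}e^{-3a}$. No error estimates are given. A later version of the preprint turns to driven films and emphasizes the harmonic $\phi_1-\phi_2+\phi_3-\phi_4$ of microscopic ring exchange \cite{yadav2}.

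In this paper we derive the phase network of pinned defects without an ansatz (Theorem~\ref{t1}) and bound all of its couplings by one geometric law (Theorem~\ref{t2}). We then compute the tetradic force, which corrects the prediction above (Theorem~\ref{t3}). Finally we show that simplices of arbitrarily high dimension occur in a flat film (Theorem~\ref{t4}). The longer proofs are in the appendices.

\section{The Continuum Model: From Multi-Spin Exchange to Pinned Defects}

Let $\m:\mathbb R^d\to S^2$ with $d\le3$. Fix $N$ points $Y_j$ with minimal distance $1$, and put pinning centers at $X_j=aY_j$. For $B\subset\{1,\dots,N\}$ define
\begin{align}
E_B=\int\Big[&\tfrac12|\nabla\m|^2+U(m_3)+\tfrac{b_1}4|\nabla\m|^4\nonumber\\
&+b_2\sum_{\mu<\nu}|\partial_\mu\m\times\partial_\nu\m|^2\nonumber\\
&+\sum_{j\in B}U_{\rm pin}(x-X_j,m_3)\Big]dx .
\end{align}
The constants $b_1,b_2\ge0$ multiply the two isotropic invariants quartic in $\nabla\m$, which model multi-spin exchange. The axial potential $U$ is smooth, with $U(1)=0$ and $U'(1)=-1$, so the tail length is $1$. We write $U''$ for $U''(1)$. Easy-axis anisotropy, $U=\frac12(1-m_3^2)$, has $U''=-1$. The pin $U_{\rm pin}$ is smooth and compactly supported in $x$. It holds the positions fixed, as a closed equation for the phases requires.

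The LLG equation with damping $\alpha>0$ is
\begin{equation}\label{llg}
\alpha\,\partial_t\m+\m\times\partial_t\m=-\operatorname{grad}E_B .
\end{equation}

A \emph{stable defect} is a critical point $\q\not\equiv\mathbf e_3$ for one pin at the origin, with $\q-\mathbf e_3$ in every Sobolev space $H^s$, whose Hessian obeys
\begin{equation}\label{gap}
\langle\mathcal Hu,u\rangle\ge c\|u\|_{H^1}^2
\end{equation}
for tangent fields $u$ orthogonal in $L^2$ to $Z=\mathbf e_3\times\q$. We fix such a defect. Examples are given in Sec.~\ref{sec:stab}.

Choose a complex probe $\zeta\in C_c^\infty$ with $\int\bar\zeta\,(q_1+\ii q_2)>0$. The helicities of a field are
\begin{equation}
\phi_j=\arg\int\bar\zeta(x-X_j)\,(m_1+\ii m_2)\,dx .
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of $a$.

\section{The Simplicial Bridge: An Exact Map from Spin to Phase}

\begin{theorem}\label{t1}
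For each $r\ge1$ and all large $a$, Eq.~\eqref{llg} has an invariant $C^r$ torus within $O(e^{-ca})$ in $H^4$ of the superposed defects. The helicities $(\phi_j)_{j\in B}$ are global coordinates on it, and they obey a closed equation $\dot\phi_i=\Omega_i^B(\phi)$.

Every solution that starts within a fixed small $H^3$ distance of the torus exists for all $t\ge0$ and approaches the torus exponentially. Its helicities satisfy $\dot\phi_i=\Omega_i^B(\phi)+O(e^{-ct})$.
\end{theorem}

The proof is in Appendix~\ref{A}. The irreducible force of a simplex $A$ on a vertex $i\in A$ is what remains after the forces of its faces are subtracted:
\begin{equation}\label{mob}
F_i^A=\sum_{i\in B\subset A}(-1)^{|A\setminus B|}\,\Omega_i^B .
\end{equation}
Denote its Fourier coefficients by $\mathcal K_i(A,k)$, $k\in\mathbb Z^A$. Rotation invariance forces $\sum_jk_j=0$. The flow on the torus is therefore the simplicial Kuramoto model
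\begin{equation}\label{kur}
\dot\phi_i=\sum_{A\ni i}\ \sum_{k}\mathcal K_i(A,k)\,e^{\ii k\cdot\phi}.
\end{equation}

The sizes of these terms are controlled by geometry. A \emph{network} is a finite connected directed multigraph with straight edges in $\mathbb R^d$. Its length counts edges with multiplicity. Its divergence at a vertex is the out-degree minus the in-degree. Let $\Lambda(A,k)$ be the infimal length of a network that contains every $X_j$ with $j\in A$, has divergence $k_j$ there, and has divergence zero elsewhere. This length is proportional to $a$.

\begin{theorem}\label{t2}
For every $A$, $k$ and $\beta<1$, and all large $a$,
\begin{equation}\label{law}
|\mathcal K_i(A,k)|\le C\,e^{-\beta\Lambda(A,k)} .
\end{equation}
For every $M$, the harmonics outside a finite set independent of $a$ add up to $O(e^{-Ma})$, uniformly in $\phi$.
\end{theorem}

The proof is in Appendix~\ref{B}. Each edge represents a virtual magnon carrying one unit of the spin component $S_z$. The bound resembles the tree decay of truncated correlations in statistical mechanics \cite{dis}. Charge conservation strengthens it, because three single edges cannot meet in empty space.

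We record some consequences. For any $1$-Lipschitz function $f$, summation over edges gives
\begin{equation}\label{dual}
\Lambda(A,k)\ge\Big|\sum_jk_jf(X_j)\Big| .
\end{equation}
With $f=|x-X_i|$, the star harmonic $\sum_j\phi_j-n\phi_i$ has $\Lambda=\sum_j|X_j-X_i|$. With $f=\min(|x-X_j|,a)$ we get $\Lambda\ge|k_j|a$. Also, degree and divergence have equal parity. If at most two $k_j$ are odd, one Euler trail visits all the defects, so $\Lambda\ge(|A|-1)a$. This last case covers every triadic coupling.

\section{Crossing Bonds in 2D: The 3-Simplex}\label{sec:four}

Now let $d=2$. By a \emph{skyrmion} we mean a stable defect whose tail, in polar coordinates $(|x|,\chi)$, is
\begin{equation}\label{tail}
q_1+\ii q_2=c_0K_\nu(|x|)e^{\ii\nu\chi}+O(e^{-2|x|}),
\end{equation}
together with its derivatives. Here $c_0>0$, $\nu\ge1$ is an integer, and $K_\nu$ is the modified Bessel function. Define the bond amplitude
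\begin{equation}
\kappa(s)=\pi c_0^2K_0(s),
\end{equation}
which has the distance dependence of the known pair interaction \cite{psz}.

Let $X_1,\dots,X_4$ be the vertices, in order, of a strictly convex quadrilateral. Its diagonals have lengths $d_{13},d_{24}$ and meet at $x_*$. Put $D=d_{13}+d_{24}$, and let $\gamma$ be the angle $X_1x_*X_2$. Let $\theta_j=\phi_j+\nu\chi_j$, where $\chi_j$ is the polar angle of $x_*-X_j$.

\begin{theorem}\label{t3}
As $a\to\infty$, the harmonics of $F_1^{\{1,2,3,4\}}$ with all $|k_j|=1$ add up to
\begin{align}\label{four}
\frac{2\kappa(d_{13})\kappa(d_{24})}{\alpha\|Z\|_{L^2}^2\sin\gamma}\Big[&\sum_{j=2}^4\mathcal V_j\sin(\theta_1+\theta_j-\theta_l-\theta_m)\nonumber\\
&+O(1/a)\Big],
\end{align}
where $\{j,l,m\}=\{2,3,4\}$ and
\begin{align}
\mathcal V_3&=\tfrac12(U''-1)+b_1\cos^2\gamma-b_2\sin^2\gamma,\nonumber\\
\mathcal V_{2,4}&=\tfrac12\big[U''\pm\cos\gamma+b_1(1+\cos^2\gamma)+b_2\sin^2\gamma\big].\label{vert}
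\end{align}
If $D<3a$, then Eq.~\eqref{four} is the whole four-body force.
\end{theorem}

To derive this, write $\psi=m_1+\ii m_2$. Away from the pins, the quartic part of the energy density is
\begin{align}
e_4={}&\tfrac18\big|\nabla|\psi|^2\big|^2+\tfrac18(1+U'')|\psi|^4\nonumber\\
&+\tfrac14(b_1+b_2)|\nabla\psi|^4-\tfrac14b_2|\nabla\psi\cdot\nabla\psi|^2 .\label{e4}
\end{align}
Let $\psi_j$ be the Bessel tail of skyrmion $j$, including its factor $e^{\ii\phi_j}$. Take the part of $e_4(\sum_j\psi_j)$ that is linear in each of the four tails. Let $W$ be its integral over a disc of radius $\delta a$ about $x_*$, with $\delta$ small. Appendix~\ref{C} proves that the harmonics in question equal
\begin{equation}\label{red}
-(\alpha\|Z\|_{L^2}^2)^{-1}\,\partial W/\partial\phi_1+O(e^{-D-ca}).
\end{equation}

We evaluate $W$ by Laplace's method. The exponent $\sum_j|x-X_j|$ has its unique minimum $D$ at $x_*$. Let $r_j=|x_*-X_j|$, and let $n_1,n_2$ be the signed distances from the diagonals. The quadratic part of the exponent is
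\begin{equation}
\frac{d_{13}\,n_1^2}{2r_1r_3}+\frac{d_{24}\,n_2^2}{2r_2r_4},
\end{equation}
and $dx=dn_1dn_2/\sin\gamma$. Since $K_\nu(s)=\sqrt{\pi/2s}\,e^{-s}(1+O(1/s))$, the $r_j$ cancel from the Gaussian integral:
\begin{equation}\label{lap}
\int\prod_{j}K_\nu(|x-X_j|)\,dx=\frac{\pi^2K_0(d_{13})K_0(d_{24})}{\sin\gamma}
\end{equation}
over this disc, with relative error $O(1/a)$.

At $x_*$ we have $\nabla\psi_j=(\mathbf t_j+O(1/a))\psi_j$, where $\mathbf t_j$ is the unit vector toward $X_j$. These four vectors sum to zero. The products $\mu_j=\mathbf t_1\cdot\mathbf t_j$ are $(\mu_2,\mu_3,\mu_4)=(\cos\gamma,-1,-\cos\gamma)$. In the four monomials of Eq.~\eqref{e4}, the coefficients of $\psi_1\psi_j\bar\psi_l\bar\psi_m$ are, respectively,
\begin{equation}
-4(1-\mu_j),\quad4,\quad2(\mu_l^2+\mu_m^2),\quad4\mu_j^2 .
\end{equation}
Their weighted sum is $\mathcal V_j$. Adding the complex conjugates and using Eqs.~\eqref{red} and \eqref{lap} gives Eq.~\eqref{four}.

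Every other harmonic has either at most two odd entries or an entry with $|k_j|\ge3$. In both cases $\Lambda\ge3a$, so Theorem~\ref{t2} gives the last assertion.

The rhombus of Ref.~\cite{yadav} has one vertex at distance $a$ from the other three. Its diagonals are $a$ and $\sqrt3a$, and $\gamma=\pi/2$. For easy-axis anisotropy $\mathcal V_3=-1-b_2\ne0$, so
\begin{equation}
\max_\phi\big|F_1^{\{1,2,3,4\}}\big|\asymp a^{-1}e^{-(1+\sqrt3)a}.
\end{equation}
This exceeds $a^{-3/2}e^{-3a}$ by a factor of order $a^{1/2}e^{(2-\sqrt3)a}$. The star harmonic is exponentially subdominant. The force arises in the empty region where the diagonals cross, which a point-core approximation cannot detect. Its leading term does not depend on the probe $\zeta$, and it is present even when $b_1=b_2=0$.

\section{Repeated Crossings in 2D: Simplices of Arbitrary Order}

Fix $n\ge2$ and place $2n$ skyrmions on a comb. The spine runs from $X_0=0$ to $X_e=(3n^2a,0)$. The rungs have ends $X_l^\pm=(3nla,\pm a/2)$ for $1\le l\le n-1$. Let $A$ consist of all these points. Let $k=+1$ at $X_0$ and $X_l^+$, and $k=-1$ at $X_e$ and $X_l^-$.

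\begin{theorem}\label{t4}
For the comb, $\Lambda(A,k)=(3n^2+n-1)a$. With $\mathcal V_\perp=\frac12(U''+b_1+b_2)$,
\begin{equation}
|\mathcal K_e(A,k)|=\frac{\kappa(3n^2a)\,\kappa(a)^{n-1}}{\alpha\|Z\|_{L^2}^2}\Big[|\mathcal V_\perp|^{n-1}+O(1/a)\Big].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{C}. Whenever $\mathcal V_\perp\neq0$, the exponent in Eq.~\eqref{law} is therefore attained at every even order $2n\ge4$. In particular, the 3-simplex is not the highest one that planar skyrmions support. Table~\ref{tab} collects the exponents.

\begin{table}[t]
\caption{Smallest network length over the stated harmonics. ``Sharp'' means that a matching asymptotic formula is proved, provided the relevant vertex factor is nonzero.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Geometry & Harmonics & $\Lambda/a$ & Status\\
\colrule
Equilateral triangle & all & $2$ & bound\\
Triangle and center & all & $3$ & bound\\
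$60^\circ$ rhombus & star & $3$ & bound\\
$60^\circ$ rhombus & all & $1+\sqrt3$ & sharp\\
Square & all & $2\sqrt2$ & sharp\\
Comb & Theorem~\ref{t4} & $3n^2+n-1$ & sharp
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Stabilizing Topological Defects: Verifying the Hypotheses}\label{sec:stab}

Quartic terms can stabilize skyrmions without the Dzyaloshinskii-Moriya interaction \cite{linyang,paul}. Our theorems need the stronger property \eqref{gap}, which a scaling argument does not supply. Appendix~\ref{D} proves that a suitable pin supplies it.

\begin{proposition}\label{p1}
Let $d=2$. For all $U$, $b_1$, $b_2$, $c_0$ and $\nu$ as above, there is a pin that supports a skyrmion of degree $\pm\nu$ satisfying Eqs.~\eqref{gap} and \eqref{tail}. The pin consists of a compactly supported axial field and uniaxial anisotropy.
\end{proposition}

\section{Conclusion and Outlook}

For well-separated pinned defects, the LLG equation reduces exactly to the simplicial Kuramoto model \eqref{kur}. Its couplings are bounded through shortest charge-conserving networks. In the cases solved here, the leading coupling is a product of one amplitude for each bond and one explicit factor for each crossing.

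The results hold for fixed $N$ and large $a$, where higher-order forces are small corrections to the pair forces. They do not cover unpinned defects or kinks joining different ground states. We have not shown that Eq.~\eqref{law} is sharp for every harmonic, and for triads we prove only the upper bound. Estimates uniform in $N$ would be the next step toward skyrmion crystals.

\section*{Data and Code Availability}
This work is analytical. No data or code were used.

\appendix

\section{Construction of the Invariant Torus}\label{A}

We use three standard facts \cite{ps}. A uniformly parabolic system whose coefficients have bounded derivatives generates an analytic semigroup on $H^s$. On a Hilbert space, an exponentially stable analytic semigroup has maximal $L^2$ regularity on the half-line. A quasilinear equation with maximal regularity, and with coefficients Lipschitz on the trace space, has unique local solutions for data in that space.

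\subsection{Linear coordinates}

Embed $S^2$ in $\mathbb C\times\mathbb R$ by $\m\mapsto(m_1+\ii m_2,g_0(m_3))$. Here $g_0$ is smooth, vanishes on $[\frac12,1]$, and has $g_0'>0$ on $[-1,\frac12)$. A point $y$ near this surface has a foot point $\m$ and a signed distance $\varrho$. Let $\m$ obey Eq.~\eqref{llg} and let $\partial_t\varrho=(\Delta-4)\varrho$. This gives a rotation-equivariant system
\begin{equation}\label{ext}
\partial_ty=L_0y+\mathcal N(y)+\sum_{j\in B}P_j(y),
\end{equation}
whose solutions with $\varrho=0$ are those of LLG. The pin term $P_j$ is supported near $X_j$, and $\mathcal N$ is smooth in $(y,\nabla y)$ and affine in $\nabla^2y$.

The surface is flat near $y=0$, so there $y=(\psi,\varrho)$ and
\begin{equation}
L_0y=\big(-(\alpha+\ii)^{-1}(1-\Delta)\psi,\ (\Delta-4)\varrho\big).
\end{equation}
In that region $\mathcal N$ involves only $\psi$, and it is odd and at least cubic.

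\subsection{One defect}

Let $Q$ be the image of $\q$, $J$ the generator of spin rotations, and $L=L_0+V$ the linearization at $Q$. Let $H^s_\beta$ be $H^s$ with weight $e^{\beta\sqrt{1+|x|^2}}$.

\begin{lemma}\label{l1}
Let $0\le\beta<1$. Then $Q\in H^s_\beta$ for all $s$. The operator $L:H^4_\beta\to H^2_\beta$ has kernel $\mathbb RJQ$ and range $\eta^\perp$, where
\begin{equation}\label{eta}
\langle\eta,\delta y\rangle=\int(\alpha Z-\q\times Z)\cdot\delta\m ,
\end{equation}
and $\langle\eta,JQ\rangle=\alpha\|Z\|_{L^2}^2$. For small $\beta_0>0$, $L$ generates an exponentially stable analytic semigroup on $H^2_{\beta_0}\cap\eta^\perp$.
\end{lemma}

\emph{Proof.} The operator $L_0$ is invertible in each weighted space. Outside a large ball, $Q$ solves a linear equation whose operator is a small perturbation of $L_0$. A cutoff and a Neumann series give $Q\in H^s_\beta$.

Pointwise, $L$ is conjugate to $-(\alpha+\q\times)^{-1}\mathcal H\oplus(\Delta-4)$. An eigenpair of the first block satisfies
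\begin{equation}
\lambda\big(\alpha\|u\|^2+\langle\q\times u,u\rangle\big)=-\langle\mathcal Hu,u\rangle .
\end{equation}
The second term in parentheses is imaginary. By Eq.~\eqref{gap}, either $\operatorname{Re}\lambda<0$, or $\lambda=0$ and $u\propto Z$. The same computation for the principal symbol of $\mathcal H$, which is at least $|\xi|^2$, proves parabolicity. Antisymmetry of $\q\times$ gives $L^*\eta=0$. Since $\langle\eta,JQ\rangle\ne0$, the eigenvalue zero is algebraically simple.

As $L$ is elliptic and tends to $L_0$ at infinity, $L-\lambda$ is Fredholm wherever $L_0-\lambda$ is invertible. Continuity in $\lambda$ and $\beta$ shows that $L$ has index zero, which identifies its range. It also shows that, for $\beta=0$, the nonzero spectrum lies in $\operatorname{Re}\lambda\le-c$. A weight $\beta_0$ perturbs $L:H^4\to H^2$ by $O(\beta_0)$, so this gap persists. \hfill$\square$

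Outside a fixed ball, called the core, $Q$ and $\eta$ have no $\varrho$ component and $V$ couples only $\psi$ to $\psi$ and $\bar\psi$. The coefficients of $V$ and their derivatives are $O(e^{-2\beta|x|})$ for every $\beta<1$.

\subsection{Separation of the defects}

We give each defect its own equation, following an idea of Refs.~\cite{sw,bst}. Let $T_j$ be translation by $X_j$ combined with spin rotation by $\vartheta_j$. Put $Q_j=T_jQ$, $V_j=T_jVT_j^{-1}$, and
\begin{equation}
y=\sum_jQ_j+z,\quad z=v+\sum_jT_ju_j,\quad z_j=z-T_ju_j .
\end{equation}
Define
\begin{equation}\label{G}
G(\vartheta,z)=\mathcal N(y)+\sum_j\big[P_j(y)+L_0Q_j-V_jz\big].
\end{equation}
Then $y$ solves Eq.~\eqref{ext} provided that
\begin{align}
\dot u_j+\dot\vartheta_jJ(Q+u_j)&=Lu_j+VT_j^{-1}z_j,\nonumber\\
\dot v&=L_0v+G(\vartheta,z).
\end{align}
We impose $u_j\in\eta^\perp$, which fixes
$\dot\vartheta_j=\langle\eta,VT_j^{-1}z_j\rangle/\langle\eta,J(Q+u_j)\rangle$.

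Set $\eps=e^{-ca}$ with $c$ small. For a single defect, $G$ and $D_zG$ vanish at $z=0$. On the Voronoi cell of $X_j$, all the other $Q_l$ are $O(\eps)$ in every Sobolev norm. Hence $G(\vartheta,0)=O(\eps)$ in $H^2$, and $D_zG(\vartheta,0)=O(\eps)$ from $H^4$ to $H^2$. For $l\ne j$, the decay of $V$ makes $VT_j^{-1}T_l:H^4_{\beta_0}\to H^2_{\beta_0}$ of size $O(\eps)$.

The remaining linear coupling is $VT_j^{-1}v$. To make it small, take a small constant $\sigma$ and use the variable $w=((u_j),v/\sigma)$ in
\begin{equation}
\mathcal X^s=(H^s_{\beta_0}\cap\eta^\perp)^B\times H^s .
\end{equation}
The system becomes
\begin{equation}\label{sys}
\dot\vartheta=f(\vartheta,w),\qquad\dot w=\mathcal Lw+g(\vartheta,w).
\end{equation}
Here $\mathcal L=L\oplus\dots\oplus L\oplus L_0$ is exponentially stable and independent of $a$ and $\vartheta$. The maps $f$ and $g$ are smooth on a ball of $\mathcal X^4$, uniformly in $a$, and $g$ takes values in $\mathcal X^2$. At $w=0$, with all $\vartheta$ derivatives,
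\begin{equation}\label{small}
f=0,\quad\|g\|\le C_\sigma\eps,\quad\|D_w(f,g)\|\le C\sigma+C_\sigma\eps .
\end{equation}

\subsection{Invariance and attraction}

A graph $w=h(\vartheta)$ is invariant if
\begin{equation}\label{inv}
(\omega\cdot\partial_\vartheta-\mathcal L)h=g(\vartheta,h),\qquad\omega=f(\vartheta,h).
\end{equation}
We solve this in Sobolev spaces on the torus, in the spirit of Sacker \cite{sacker}. Fix an integer $R>r+N/2+2$, and let $R'$ be $R$ or $R-1$.

For $\omega\in H^R$, the operator $\omega\cdot\partial$ generates a group on $H^{R'}$. By the usual commutator estimate its symmetric part is bounded by $C\|\omega\|_{H^R}$. The remainder generates a unitary group and is therefore skew-adjoint. The resolvent $(\ii\lambda-\mathcal L)^{-1}:\mathcal X^2\to\mathcal X^4$ is bounded uniformly for real $\lambda$. For small $\omega$, the spectral theorem and a Neumann series thus solve $(\omega\cdot\partial-\mathcal L)h=g$, with
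\begin{equation}\label{lin}
\|h\|_{H^{R'}(\mathcal X^4)}\le C\|g\|_{H^{R'}(\mathcal X^2)} .
\end{equation}
Duhamel's formula along the flow of $\omega$ shows that the solution is unique.

Given $h$, let $\tilde h$ solve this linear problem with $\omega=f(\cdot,h)$ and source $g(\cdot,h)$. Choose $\sigma$ small and then $a$ large. By Eqs.~\eqref{small} and \eqref{lin}, the map $h\mapsto\tilde h$ preserves a ball of radius $O(\eps)$ in $H^R(\mathcal X^4)$. The difference of two images solves the linear problem with source
\begin{equation}
g(h)-g(h')-[f(h)-f(h')]\cdot\partial\tilde h' .
\end{equation}
So the map contracts in $H^{R-1}$, with factor $C\sigma+C_\sigma\eps$. The ball is closed in that norm, and the fixed point solves Eq.~\eqref{inv}.

Orbits on the graph are bounded for all real $t$. Since $\partial_t\varrho=(\Delta-4)\varrho$, they have $\varrho=0$ and solve LLG. Their helicities are $\phi=\vartheta+O(\eps)$ in $C^r$, so we may use $\phi$ as coordinates. With $T_j$ now rotating by $\phi_j$, the torus is $y=\sum_jQ_j+z(\phi)$, where
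\begin{equation}\label{apr}
\|z\|_{C^r(H^4)}+\|\Omega\|_{C^r}\le C\eps .
\end{equation}

For nearby initial data, put the deviation from the torus into $v$, and set $\xi=w-h(\vartheta)$. The system is affine in second derivatives, and $H^2$ is an algebra for $d\le3$. Therefore
\begin{equation}
\|\dot\xi-\mathcal L\xi\|_{\mathcal X^2}\le\big(C\sigma+C_\sigma\eps+C_\sigma\|\xi\|_{\mathcal X^3}\big)\|\xi\|_{\mathcal X^4}.
\end{equation}
Local solutions exist in the trace space $\mathcal X^3$. While $\|\xi\|_{\mathcal X^3}$ is small, maximal regularity for $\mathcal L+c$ absorbs the right side and gives
\begin{equation}
\sup_te^{ct}\|\xi\|_{\mathcal X^3}+\|e^{ct}\xi\|_{L^2(\mathcal X^4)}\le C\|\xi(0)\|_{\mathcal X^3}.
\end{equation}
Continuation yields global existence and attraction. Attraction also shows that the torus does not depend on $r$ or $\sigma$. Finally, testing LLG against $\zeta$ expresses $\dot\phi_i$ as a Lipschitz function of $y\in H^3$. This gives the $O(e^{-ct})$ estimate and proves Theorem~\ref{t1}.

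\section{Proof of the Network Bound}\label{B}

We approximate the torus to order $\eps^M$ by a finite sum of terms and attach a network to each term. Fix $M$, and take $r\ge M+2$.

\subsection{Finite expansion}

Put $\ell(y)=\operatorname{Im}\int\bar\zeta\psi$, where $\psi$ is the complex component of $y$. On the torus, $\ell(T_j^{-1}y)=0$ and
\begin{equation}
\sum_j\Omega_jJQ_j+(\Omega\cdot\partial)z=L_0z+\sum_jV_jz+G .
\end{equation}
Define $u_j$ anew by $T_ju_j=L_0^{-1}(\Omega_jJQ_j-V_jz)$. Then $z=v+\sum_jT_ju_j$, with
\begin{align}
v&=L_0^{-1}\big[(\Omega\cdot\partial)z-G\big],\label{itv}\\
(u_j,\Omega_j)&=-\mathcal B^{-1}\Big(VT_j^{-1}z_j,\ \ell\,T_j^{-1}\big(z_j+\textstyle\sum_{l\ne j}Q_l\big)\Big).\label{itu}
\end{align}
Here $\mathcal B(u,\omega)=(Lu-\omega JQ,\ell(u))$. Since $\ell(JQ)>0$, Lemma~\ref{l1} makes $\mathcal B$ invertible for every weight $0\le\beta<1$.

Let $\mathcal P$ be the Taylor polynomial of $\mathcal N$ at $0$ of degree $8M$. For $0\le p\le M$ put
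\begin{equation}
\mathcal C_{j,p}=\tfrac1{p!}D^p(\mathcal N-\mathcal P+P_j)(Q_j).
\end{equation}
These multilinear maps have coefficients $O(e^{-6M|x-X_j|})$, with all derivatives. On the torus,
\begin{equation}\label{tay}
\mathcal N+\sum_jP_j=\mathcal P(y)+\sum_{j,p}\mathcal C_{j,p}(y-Q_j)^p+O(\eps^M)
\end{equation}
in $C^r(H^2)$. Indeed, on the Voronoi cell of $X_j$ this is Taylor's formula with $y-Q_j=O(\eps)$, and the terms of the other centers are $O(\eps^M)$ there.

Insert this truncation in Eq.~\eqref{G}. Note that $L_0Q_j=-\mathcal P(Q_j)-\mathcal C_{j,0}$ and $V_j=D\mathcal P(Q_j)+\mathcal C_{j,1}$. Now iterate Eqs.~\eqref{itv} and \eqref{itu} from zero, updating $v$ first at each step. Measure $v$ in $H^4$ and $u_j$ in $H^4_{\beta_0}$.

All iterates are $O(\eps)$. By Eq.~\eqref{apr} and the smallness of $D_zG$, the new error in $v$ is at most $C\eps$ times the old total error, plus $O(\eps^M)$. This step loses one $\phi$ derivative. The new error in $(u_j,\Omega_j)$ is at most $C$ times the new error in $v$, plus $C\eps$ times the old error in the $u_l$. After $M$ steps the total error is $O(\eps^M)$ in $C^1$.

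\subsection{Networks}

The components $\psi,\bar\psi,\varrho$ have charges $+1,-1,0$. By equivariance, the Fourier coefficient of a field at index $k$ has charge $c_k=\sum_jk_j$. It vanishes if $|c_k|>1$.

Define $\Lambda(A,k;x)$ like $\Lambda(A,k)$, but require the network also to contain $x$ and to have additional divergence $-c_k$ there. If $c_k=\pm1$, adding one edge shows that this function is $1$-Lipschitz in $x$. If $c_k=0$, adding two opposite edges shows that it is $2$-Lipschitz.

A \emph{field term} with label $A$ is an equivariant expression $e^{\ii k\cdot\phi}w(x)$, with $k\in\mathbb Z^A$, such that
\begin{equation}\label{type}
\|w\|_{H^4(\{|x'-x|<1\})}\le C_\beta\,e^{-\beta\Lambda(A,k;x)}
\end{equation}
for all $x$ and all $\beta<1$. For sources we use $H^2$ in place of $H^4$. A \emph{scalar term} is $e^{\ii k\cdot\phi}$ times a number bounded by $C_\beta e^{-\beta\Lambda(A,k)}$. By Lemma~\ref{l1}, both $Q_j$ and $\eta_j=T_j\eta$ are sums of field terms with label $\{j\}$.

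Every operation in the iteration preserves these classes. The new label is the union of the old ones, together with $j$ in case (iv).

(i) \emph{The polynomial $\mathcal P$.} Glue the networks of the factors at $x$. Their lengths and divergences add.

(ii) \emph{The operator $L_0^{-1}$.} Between unit balls at distance $s$, its norm from $H^2$ to $H^4$ is $O(e^{-s})$ on charged components and $O(e^{-2s})$ on the neutral one. These rates match the Lipschitz constants above. The sum over source balls converges because $\beta<1$.

(iii) \emph{The transport $\Omega_j\partial_{\phi_j}$.} Both labels contain $j$ unless the product vanishes. Glue the networks at $X_j$.

(iv) \emph{Operations at the core $j$.} A charged field term is locally bounded by $Ce^{-\beta\Lambda(A,k;X_j)}e^{\beta|x-X_j|}$. For a neutral term, the last exponent is doubled. The operator $V$ acts on neutral terms only in the core, and it decays at every rate below $2$. Hence the argument of $\mathcal B^{-1}$ in Eq.~\eqref{itu} is $O(e^{-\beta\Lambda(A,k;X_j)})$ in $H^2_\beta\times\mathbb R$. The output has the same bound in $H^4_\beta\times\mathbb R$. Its neutral part solves an equation for $\Delta-4$ with source in the core, so it decays at rate $2$.

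For $\mathcal C_{j,p}$, the decay rate $6M$ exceeds the combined growth rate $2p$ of the inputs by more than $2$. The output is then bounded by $Ce^{-2|x-X_j|}$ times the product of the input bounds at $X_j$.

In both cases, glue the incoming networks at $X_j$. For a field output, join $X_j$ to $x$ by one edge if it is charged, and by two opposite edges if it is neutral. The divergence at $X_j$ is correct, since $T_j^{-1}$ and $T_j$ shift $k_j$ by the charges absorbed and emitted.

The final iterate is thus a sum of field and scalar terms, whose number is independent of $a$. A term with label $A$ is built only from the defects in $A$. It therefore appears unchanged for every $B\supset A$. Consequently Eq.~\eqref{mob} retains exactly the terms with label $A$, up to $O(\eps^M)$. Since $M$ is arbitrary and $\Lambda$ is proportional to $a$, both claims of Theorem~\ref{t2} follow.

For one defect all iterates vanish. We may therefore discard the terms of $z$ and $\Omega$ whose label has one element.

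\section{Isolation of the Crossing Terms}\label{C}

\subsection{A geometric lemma}

Call $X_j$ \emph{doubly attached} in a network if almost every circle about $X_j$ of radius less than $a$ is crossed at least twice.

\begin{lemma}\label{l2}
If the vertices of odd degree in a network are exactly $X_1,\dots,X_4$, its length is at least $D=d_{13}+d_{24}$. Suppose also that the $X_j/a$ lie in a compact family of strictly convex quadrilaterals, and that some $X_j$ is doubly attached. Then the length is at least $D+ca$.
\end{lemma}

\emph{Proof.} By Euler's theorem the edges split into two trails that end at the odd vertices. By connectedness the trails share a vertex $x$. We obtain four edge-disjoint trails from $x$ to the $X_j$, which cover the network. Its length is thus at least $\sum_j|x-X_j|\ge D$.

Suppose the length is at most $D+\delta a$. As $\delta\to0$, the point $x$ comes within $o(1)a$ of $x_*$, and each trail stays within $o(1)a$ of its segment $[X_l,x_*]$. For a fixed small $\rho$, the disc of radius $\rho a$ about $X_j$ then meets only the trail of $X_j$. That trail crosses almost every circle in the disc an odd number of times. If $X_j$ is doubly attached, it crosses at least three times, which adds length $2\rho a$. This is impossible for $\delta<2\rho$. \hfill$\square$

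\subsection{Proof of Eq.~(\ref{red})}

The final iterate of Appendix~\ref{B} satisfies
\begin{equation}\label{trunc}
(\Omega\cdot\partial)y=L_0y+\mathcal P(y)+\sum_{j,p}\mathcal C_{j,p}(y-Q_j)^p+O(\eps^M).
\end{equation}
Take $M$ large and pair this with $\eta_i$. Because $Q_i$ is stationary and $L^*\eta=0$, the terms $L_0y$, $\mathcal P(Q_i)$, $D\mathcal P(Q_i)(y-Q_i)$, $\mathcal C_{i,0}$ and $\mathcal C_{i,1}(y-Q_i)$ cancel together. The sum \eqref{mob} then keeps the products whose labels, including that of $\eta_i$, cover $A$. Assume $|A|\ge4$. There are three kinds of products.

\emph{Transport terms.} One of these is $\alpha\|Z\|_{L^2}^2F_i^A$. In any other term $\Omega_j\langle\eta_i,\partial_{\phi_j}y\rangle$, the networks of both scalar factors join $X_j$ to another defect. So $X_j$ is doubly attached.

\emph{Core terms.} At the core $i$ there are at least two factors from $y-Q_i$. At a core $j\ne i$ there are $\eta_i$ and at least one factor from $y-Q_j$. In either case that core is doubly attached.

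\emph{Bulk terms.} At least four networks meet at the integration point $x$, namely those of $\eta_i$ and of the factors of $\mathcal P$. For every $j$, at least two of their labels differ from $\{j\}$. For $j=i$ this follows from the cancellation above. For $j\ne i$ it holds because the labels cover $A$.

Suppose two labels contain $j$, and take a circle about $X_j$ of radius less than $a$. If $x$ is outside it, those two networks cross it. If $x$ is inside, two networks that reach other defects cross it. So $X_j$ is doubly attached. Hence some defect is doubly attached unless the labels are pairwise disjoint.

Now let $|A|=4$ and all $|k_j|=1$. By Lemma~\ref{l2} and Eq.~\eqref{type}, every term with a doubly attached defect is $O(e^{-D-ca})$. Here integration over $x$ costs only a power of $a$, and $\beta$ is taken close to $1$.

What remains is the cubic part of $\mathcal P$, with one factor from each of the other three defects, paired with $\eta_i$. The region $|x-x_*|>\delta a/2$ also contributes $O(e^{-D-ca})$. Near $x_*$, Eqs.~\eqref{tail} and \eqref{eta} let us replace $Q_j$ by $\psi_j$ and $\eta_i$ by $(\alpha-\ii)\ii\psi_i$, with the same error.

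Away from the cores, LLG reads $\partial_t\psi=-\mathsf M(\psi)\,\delta E/\delta\psi$. The gradient is taken in the real $L^2$ product, and $\mathsf M=(\alpha+\ii)^{-1}+O(|\psi|^2)$. The cubic part is therefore
\begin{equation}\label{cubic}
-(\alpha+\ii)^{-1}\frac{\delta}{\delta\psi}\int e_4-\mathsf M_2(\psi,\psi)(1-\Delta)\psi ,
\end{equation}
where $\mathsf M_2$ is the quadratic part of $\mathsf M$. The last term vanishes on Bessel tails. Pairing the first term with $(\alpha-\ii)\ii\psi_i$ removes the factor $(\alpha+\ii)^{-1}$. Since $\ii\psi_i=\partial\psi_i/\partial\phi_i$, integration by parts gives $-\partial W/\partial\phi_i$. The boundary terms are $O(e^{-D-ca})$. This proves Eq.~\eqref{red} and completes the proof of Theorem~\ref{t3}.

\subsection{Proof of Theorem~\ref{t4}}

Let $A_l$ consist of $X_0$ and the first $l$ rungs. Let $\mathcal D_l$ be the closed disc of radius $\delta a$ about $(3nla,0)$, with $\delta$ small. For $x\in\mathcal D_{l+1}$, the segment $[0,x]$ meets rung $l$ in the interior of $\mathcal D_l$.

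\emph{Geometry.} Let $1\le l\le n-1$. Consider a network whose odd vertices are $A_l$ and a point $x\in\mathcal D_{l+1}$. Suppose its length is at most $|x|+la+\delta'a$, with $\delta'$ small.

Almost every vertical line between $0$ and $x$ is crossed an odd number of times. The lines crossed three or more times have total width at most $na/2$. Hence the middle third of each gap between rungs contains a line that is crossed exactly once.

Cutting at these lines gives $l$ connected pieces. Each has four odd vertices: an entry, an exit and two rung ends. Applying Lemma~\ref{l2} to each piece shows that the total length is at least $|x|+la$. With $x=X_e$ this gives the value of $\Lambda$, which the comb itself attains. For small $\delta'$, the cut points lie close to $[0,x]$ and every piece is nearly minimal. By Lemma~\ref{l2}, no defect is then doubly attached.

\emph{Reduction.} Let $w_l$ be the Fourier coefficient of $y$ with label $A_l$ and index $k|_{A_l}$. Thus $w_0$ is the profile \eqref{tail}. For $1\le l\le n-2$ and $x\in\mathcal D_{l+1}$, compute $w_l(x)$ by applying $L_0^{-1}$ to Eq.~\eqref{trunc}. The classification above applies, with the Green function from the integration point $x'$ to $x$ in place of $\eta_i$. Up to $O(e^{-|x|-la-ca})$, only bulk terms with disjoint labels and nearly minimal networks remain.

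For $l=1$ the labels are the three singletons. For $l\ge2$, the point $x'$ lies to the right of the last cut. Otherwise both the edge to $x$ and the network containing $X_l^+$ would cross that cut. Only one factor can then reach across the cut, so its label contains $A_{l-1}$. There are at least two other factors, and their labels must be $\{X_l^+\}$ and $\{X_l^-\}$.

In all cases the last piece contains four edge-disjoint paths from $x'$ to its odd vertices. Near-minimality therefore confines $x'$ to a small neighborhood of the crossing in $\mathcal D_l$.

\emph{Induction.} We claim that on $\mathcal D_{l+1}$
\begin{equation}\label{ind}
w_l(x)=w_0(x)\,\kappa(a)^l\big[\tau_l(x/a)+O(1/a)\big],
\end{equation}
where $\tau_l$ is smooth and $|\tau_l|=|\mathcal V_\perp|^l$ on the spine. We also claim that the first two derivatives are obtained, to the same accuracy, by replacing $\nabla$ with $-x/|x|$. Both claims hold for $l=0$.

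Assume them for $l-1$. The last term of Eq.~\eqref{cubic} is then smaller by a factor $1/a$. At the crossing, the source for $(1-\Delta)w_l$ is $-2\mathcal V\,w_{l-1}\psi_l^+\bar\psi_l^-$ to leading order. Here $\mathcal V$ is $\mathcal V_2$ of Eq.~\eqref{vert}, for the quadrilateral $X_0,X_l^+,x,X_l^-$.

The Green function is $K_0(|x-x'|)/2\pi$. By Eq.~\eqref{lap}, the ratio $w_l/w_0$ at $x$ equals the ratio $w_{l-1}/w_0$ at the crossing times $-(-1)^\nu\mathcal V\kappa(a)/\sin\gamma$, to the accuracy of Eq.~\eqref{ind}. On the spine, $\gamma=\pi/2$ and $\mathcal V=\mathcal V_\perp$. Derivatives in $x$ fall on the Green function. The discarded terms are controlled locally in $H^4\subset C^2$. This proves both claims.

Finally, pair Eq.~\eqref{trunc} with $\eta_e$. The same geometry, with $l=n-1$ and $x=X_e$, leaves only the crossing with the last rung. This is the integral of Theorem~\ref{t3} with $\gamma=\pi/2$ and with one tail replaced by $w_{n-2}$. Equations~\eqref{four} and \eqref{ind} give Theorem~\ref{t4}.

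\section{Construction of Stable Skyrmions}\label{D}

Take $\q=(\sin\Theta\,e^{\ii\nu\chi},\cos\Theta)$ with $\Theta=\Theta(s)$ and $s=|x|$. By reflection symmetry, the gradient of the unpinned energy points along $\mathbf e_\Theta$. For large $s$ and small $\Theta,\Theta'$, it vanishes when $\Theta$ solves an equation of the form
\begin{equation}
\Theta''+\frac{\Theta'}s-\Big(1+\frac{\nu^2}{s^2}\Big)\Theta=O(|\Theta|^3+|\Theta'|^3).
\end{equation}
Variation of constants from infinity and the contraction principle give a solution $\Theta=c_0K_\nu+O(e^{-2s})$ for $s\ge R_0$. Extend it smoothly inward with $0<\Theta<\pi$ for $s>0$, and with $\cot(\Theta/2)=s^\nu$ near $0$. Then $\q$ is smooth and has degree $\pm\nu$.

The unpinned gradient at $\q$ is $h_0(x)\sin\Theta\,\mathbf e_\Theta$, with $h_0$ supported in $s\le R_0$. The function $h_0$ is smooth at the origin, because a smooth field of winding $\nu$ is $(x_1+\ii x_2)^\nu$ times a smooth radial function. Set
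\begin{equation}
U_{\rm pin}=h_0(x)m_3+\tfrac\mu2\,h_1(x)\big(m_3-q_3(x)\big)^2,
\end{equation}
where $h_1\ge0$ is smooth, compactly supported and positive for $s\le R_1$. Then $\q$ is critical for every $\mu$. Its Hessian form is $\mathcal H_\mu(u)=\mathcal H_0(u)+\mu\int h_1u_3^2$.

First consider tangent fields with $u_3=0$ for $s<R_1$. Write $u=f\,\mathbf e_\Theta+\omega Z$, so that $f$ is supported in $s\ge R_1$. Since $\q$ is critical, the Hessian can be computed by varying the polar and azimuthal angles by $f$ and $\omega$.

At fixed $\Theta$, both quartic terms are convex in the gradient of the azimuthal angle. So the part quadratic in $\omega$ is at least $\|\sin\Theta\,\nabla\omega\|^2$. For large $R_1$, the part quadratic in $f$ is at least $\frac12\|f\|_{H^1}^2$. The mixed part is bounded by $CR_1^{-1}\|\sin\Theta\,\nabla\omega\|\,\|f\|_{H^1}$. Fixing $R_1$ large gives
\begin{equation}\label{pos}
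\mathcal H_0(u)\ge\tfrac12\|\sin\Theta\,\nabla\omega\|^2+\tfrac14\|f\|_{H^1}^2 .
\end{equation}
This holds first for $u$ compactly supported away from the origin. It extends by density, since a point has zero capacity in the plane. The right side vanishes only if $u\propto Z$.

On all tangent fields, $\mathcal H_0$ is the sum of $\|u\|_{H^1}^2$, a nonnegative form and a weakly continuous form. To see this, note that the lower-order corrections have decaying coefficients. The only indefinite top-order term is a multiple of $(\partial_1\q\times\partial_2\q)\cdot(\partial_1u\times\partial_2u)$, and it becomes lower order after integration by parts.

Suppose that Eq.~\eqref{gap} failed for every $\mu$. Then there would be fields $u_n\perp Z$ with $\|u_n\|_{H^1}=1$ and $\mathcal H_n(u_n)\le1/n$. Let $u$ be a weak limit point. The weakly continuous form is at most $-1$ at $u$, so $u\ne0$. Moreover $u\perp Z$, $u_3=0$ for $s<R_1$, and $\mathcal H_0(u)\le0$. This contradicts Eq.~\eqref{pos} and proves Proposition~\ref{p1}.

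\end{document}
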